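\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ao}{A^{\circ}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}
\title{The stable spherical cap conjecture for small mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study compact immersed surfaces in $\R^3$ that have constant mean curvature $H$ and are bounded by the unit circle. It is conjectured that the stable ones are flat disks or spherical caps. We prove this for $|H|\le H_0$, where $H_0>0$ is a universal constant, with no assumption on genus, area, embeddedness or position relative to the plane of the circle. In fact, it suffices that the Morse index be at most one. The key step is an estimate that places the surface near two spheres, with a precision given by a weighted norm of its traceless second fundamental form. Integral identities then force this norm to vanish. The range $H_0<|H|<1$ remains open.
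\end{abstract}

\section{Introduction}

A soap bubble blown on a round wire is expected to be spherical. The precise statement is the following conjecture, which is Problem 2.9 in the survey of L\'opez \cite{lo}.

\begin{conj}\label{conj1}
A compact stable surface of constant mean curvature in $\R^3$ that is bounded by a circle is a flat disk or a spherical cap.
\end{conj}

The analogue for closed surfaces is the theorem of Barbosa and do Carmo \cite{bdc}. Some hypothesis is needed, since Kapouleas \cite{ka} constructed surfaces of higher genus that span a circle. In 1999, Al\'{\i}as, L\'opez and Palmer \cite{alp} proved the conjecture for surfaces of genus zero, by counting the nodal domains of the Jacobi field generated by rotations about the axis. Recently Espinar \cite{es} and Maximo and Nunes \cite{mn} showed that in genus zero stability is not needed. The work \cite{mn} began as an attempt to bound the genus in Conjecture \ref{conj1}, which it leaves open. See also Palmer \cite{pa} on higher genus.

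Normalize the circle to have radius one, which forces $|H|\le1$. In arbitrary genus the conclusion is immediate for $H=0$, and is due to Brito and Sa Earp \cite{be} for $|H|=1$. For other values of $H$ it is known under hypotheses on the size or position of the surface. It holds if the surface lies in a ball of radius $1/|H|$ (Barbosa \cite{ba}) or encloses a small volume (L\'opez and Montiel \cite{lm}). For embedded surfaces it holds if the surface misses the exterior of the circle in its plane (Koiso \cite{ko}) or is transverse to that plane along the boundary (Brito, Meeks, Rosenberg and Sa Earp \cite{bemr}). Large surfaces with small $H$ were studied by Ros and Rosenberg \cite{rr}, who assumed them to be embedded in a half-space.

Let $\Gamma$ be the unit circle in the plane $\{x_3=0\}$. An {\it $H$-surface spanning $\Gamma$} is an immersion $x:\Sigma\to\R^3$ of a compact connected oriented surface, smooth and immersed up to the boundary, which has constant mean curvature $H$ and maps $\partial\Sigma$ diffeomorphically onto $\Gamma$. We write $N$ for the unit normal and $A=-dN$, so that $\Delta x=2HN$, and we set
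$$L=\Delta+|A|^2,\qquad Q(u)=\int_\Sigma|\nabla u|^2-|A|^2u^2 .$$

\begin{dfn}\rm
The surface is {\it stable} if $Q(u)\ge0$ for all $u\in H^1_0(\Sigma)$ with $\int_\Sigma u=0$. Its {\it index} is the largest dimension of a subspace of $H^1_0(\Sigma)$ on which $Q$ is negative definite. An open subset is {\it strongly stable} if $Q(u)\ge0$ for all $u\in H^1_0(\Sigma)$ supported in it.
\end{dfn}

A stable surface has index at most one. Our main result, Theorem \ref{main}, says that {\it there is $H_0>0$ such that every $H$-surface spanning $\Gamma$ with $|H|\le H_0$ and index at most one is a flat disk or a spherical cap.} This settles Conjecture \ref{conj1} in every genus whenever the wire is small compared with $1/|H|$. It is not the whole conjecture, since we prove nothing for $H_0<|H|<1$.

As $H\to0$, a counterexample would look from far away like one sphere of radius $1/H$. Near the wire, however, it could converge to a plane together with a disk, joined by an unbounded number of handles that collapse onto $\Gamma$. We make no attempt to describe these handles. Instead we use identities whose error terms carry a weight that vanishes on $\Gamma$. The identities are proved in Section \ref{sec2}, the estimates in Section \ref{sec3}, and the theorem in Section \ref{sec4}.

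\section{Integral identities and a first application}\label{sec2}

In this section $\Sigma$ is any $H$-surface spanning $\Gamma$ with $0<H<1$. Integrals with no domain are over $\Sigma$, and $\oint$ is the integral over $\partial\Sigma$. Set
$$z=x_3,\quad w=\tfrac12(|x|^2-1),\quad s=x\cdot N,\quad \Ao=A-H\,\mathrm{Id},\quad M=N+Hx .$$
Then
\begin{equation}\label{dM}
dM=-\Ao,\qquad \Delta M=-|\Ao|^2N,\qquad \big|\nabla|M|^2\big|\le 2H|x||\Ao| .
\end{equation}
Thus $M$ is constant exactly when $\Sigma$ is umbilical, and then $M/H$ is the center of the sphere. The standard formulas $LN=0$, $Ls=-2H$, $\nabla s=-Ax^\top$ and $\Delta w=2+2Hs$ give
\begin{equation}\label{conf}
L(sx-wN)=-2M,\qquad L\phi=|\Ao|^2z,\quad\text{where }\ \phi:=z+H(sz-wN_3).
\end{equation}
The first formula is also recorded in \cite{mn}. The function $\phi$ vanishes on $\partial\Sigma$. It is an analogue of the test function that Wang and Xia \cite{wx} used for capillary surfaces.

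For $c\in\R^3$ define
$$E_c=M-c,\qquad \eta_c=|M|^2-|c|^2,\qquad \psi_c=\tfrac12(|Hx-c|^2-1),\qquad\omega_c=E_c\times dx .$$
Since $Hx-c=E_c-N$, we have
\begin{equation}\label{psi}
\psi_c=\tfrac12|E_c|^2-E_c\cdot N=HE_c\cdot x-\tfrac12\eta_c,\qquad \nabla\psi_c=HE_c^\top,\qquad\Delta\psi_c=2H^2E_c\cdot N .
\end{equation}
The force form $\omega_c$ (see \cite{lm,mn}) is closed because $\Ao$ is traceless. For a function $u$ one has $du\wedge\omega_c=E_c\times(N\times\nabla u)\,dA$, and therefore
\begin{equation}\label{forms}
d(\psi_c\omega_c)=H\big(|E_c|^2N-(E_c\cdot N)E_c\big)dA,\qquad d(z\omega_c)=\big((E_c)_3N-(E_c\cdot N)e_3\big)dA .
\end{equation}

After a reflection in the plane of $\Gamma$, we may assume that $\partial\Sigma$ is oriented by $e_\theta$. Along $\partial\Sigma$, the outer conormal and the normal are then
$$\mu=\cos\alpha\,e_r+\sin\alpha\,e_3,\qquad N=-\sin\alpha\,e_r+\cos\alpha\,e_3$$
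for an angle $\alpha(\theta)$ defined modulo $2\pi$. By Stokes' theorem, $\int N=\pi e_3$ and $\int x\times N=0$. Integrating $\Delta x$ and $x\times\Delta x$, we get the balancing formulas (cf.\ \cite{kks})
\begin{equation}\label{flux}
\oint\sin\alpha=2\pi H,\qquad\oint\cos\alpha\,e_r=\oint\sin\alpha\,e_r=0 .
\end{equation}
Let $a=\sqrt{1-H^2}$ and $p=ae_3$, which is the value of $M$ on the small cap, and write $E=E_p$. On the boundary $E\cdot N=1-\cos(\alpha-\alpha_0)$, where $\alpha_0=\arcsin H$. Hence
$$B:=\oint E\cdot N=2\pi a^2-a\oint\cos\alpha\ \ge\ 0 .$$
The first part of the next proposition is a form of the two integral identities of Maximo and Nunes \cite{mn}.

\begin{prop}\label{ident}
We have
\begin{equation}\label{id1}
\int(E\cdot N)E=\int|E|^2N=Be_3 .
\end{equation}
Moreover, for every unit vector $v=(v_1,0,v_3)$,
\begin{equation}\label{id2}
\Big|\int M_2\;v\cdot(E\times N)\Big|\le\frac B2 .
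\end{equation}
\end{prop}
\textbf{Proof:} The function $\psi_p=H^2w-aHz$ vanishes on $\partial\Sigma$, so (\ref{forms}) shows that the two integrals in (\ref{id1}) agree. Green's formula for $\psi_p$ and $Hx-p=E-N$, together with (\ref{psi}) and (\ref{flux}), gives
$$H^2\int\big(2(E\cdot N)E-|E|^2N\big)=H\oint(He_r-ae_3)(H\cos\alpha-a\sin\alpha)=H^2Be_3 .$$
This proves (\ref{id1}).

The function $f=v\cdot(E\times N)=v\cdot((Hx-p)\times N)$ is the normal part of a Killing field, so $Lf=0$. On the boundary $f=-v_1\sin\theta\sin(\alpha-\alpha_0)$. Let $g=X\cdot N$, where $X=x_2x-(w+1)e_2$. By (\ref{conf}), $Lg=-2M_2$. On the boundary $X=-\cos\theta\,e_\theta$ and $\partial_\mu X\cdot N=0$, so that $g=0$ and $\partial_\mu g=\alpha'\cos\theta$. Green's formula yields
$$-2\int M_2f=-v_1\oint\sin\theta\cos\theta\,\partial_\theta(E\cdot N)=v_1\oint(E\cdot N)\cos2\theta .$$
Since $E\cdot N\ge0$ on the boundary, (\ref{id2}) follows. \hfill$\Box$\\

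As a first application we recover the case of Barbosa's theorem \cite{ba} that we need.

\begin{lemma}\label{ball}
If $|x|<1/H$ on $\Sigma$, then $\Sigma$ is umbilical.
\end{lemma}
\textbf{Proof:} By (\ref{psi}), $\Delta\psi_c=H^2(|E_c|^2-2\psi_c)$, so $\psi_c$ is subharmonic whenever it is nonpositive. For $0\le t<a$ the function $\psi_{te_3}$ is negative on $\partial\Sigma$, and for $t=0$ it is negative on $\Sigma$. By continuity in $t$ and the maximum principle, $\psi_p\le0$. Hence
$$H^2\int|E|^2\le\int\Delta\psi_p=H\oint(H\cos\alpha-a\sin\alpha)=-H^2B/a\le0,$$
and $M$ is constant. \hfill$\Box$

\section{Estimates for surfaces of index at most one}\label{sec3}

Throughout this section, $\Sigma_k$ is a sequence of {\it non-umbilical} $H_k$-surfaces spanning $\Gamma$, of index at most one, with $H_k>0$ and $H_k\to0$. We drop the subscript $k$, take $k$ large and pass to subsequences freely. Constants do not depend on $k$. Sets such as $\{|x|>r\}$ and $\Sigma\cap B_r$ are preimages in $\Sigma$. We let $\delta$ be the Euclidean distance to $\Gamma$ and $\langle x\rangle=1+|x|$.

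We use the curvature estimate of Rosenberg, Souam and Toubiana \cite{rst}. It states that on a strongly stable, two-sided, immersed surface of constant mean curvature in $\R^3$, one has $|A|\le C/d$, where $d$ is the intrinsic distance to the boundary and $C$ is universal. Note that of any two disjoint open subsets of $\Sigma$, at least one is strongly stable.

\begin{prop}\label{far}
The following hold.
\begin{enumerate}
\item[(i)] $|A|\le C(H+1/\delta)$, $|x|\le C/H$, $H^2|\Sigma|\to4\pi$, and
\begin{equation}\label{area}
(1-Hr)\,|\Sigma\cap B_r|\le(\pi+o(1))r^2+\pi\qquad\text{for all } r\ge1 .
\end{equation}
\item[(ii)] There are a constant $\kappa>0$ and a function $0\le\zeta\le1$, supported in $\{|x|\ge\kappa/H\}$, with $Q(\zeta)\le-1$.
\item[(iii)] There are a constant $R\ge2$ and a vector $q=q_k$ such that, with $\Lambda=\max_{|x|=R}|\Ao|$,
$$|\Ao|\le C\Lambda|x|^{-4},\qquad|E_q|\le C\Lambda|x|^{-3},\qquad|\eta_q|\le CH\Lambda|x|^{-2}\qquad\text{on }\{|x|\ge R\}.$$
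Moreover, $|x|$ has no critical point in $\{R\le|x|\le1/H\}$.
\end{enumerate}
\end{prop}
\textbf{Proof:} {\it Step 1: area ratios.} As in Simon \cite{si}, apply the first variation formula on a subdomain $\Sigma'$ to the field $V=(x-y)/\max(r,|x-y|)^2$. Its tangential divergence is $2/r^2$ in $B_r(y)$ and $2(V\cdot N)^2$ outside. Completing the square gives
\begin{equation}\label{mono}
\frac{2(1-Hr)}{r^2}\,|\Sigma'\cap B_r(y)|\le\frac12H^2|\Sigma'|+\int_{\partial\Sigma'}V\cdot\mu .
\end{equation}
By Lemma \ref{ball}, the surface has a point $y$ with $|y|\ge1/H$. Letting $r\to0$ there, we find $H^2|\Sigma|\ge4\pi-o(1)$. It follows that
\begin{equation}\label{ratio}
|\Sigma'\cap B_r(y)|\le H^2|\Sigma'|\,r^2\qquad\text{for }2\le r\le1/(2H)
\end{equation}
in two situations. In the first, $\Sigma'=\Sigma$ and $y$ is arbitrary. In the second, $y=0$ and $\Sigma'$ is a component of $\{|x|>r_1\}$ for a regular value $r_1\in[2,1/(2H)]$, so that the boundary term in (\ref{mono}) is nonpositive.

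{\it Step 2: curvature.} Let $\zeta_y$ be the function that equals $0$ on $B_{\kappa/H}(y)$, equals $1$ outside $B_{\sqrt\kappa/H}(y)$, and is affine in $\log|x-y|$ in between. Put $\zeta=\min(\zeta_0,\zeta_y)$. In both situations above, (\ref{ratio}) and $|A|^2\ge2H^2$ give
$$\int_{\Sigma'}|\nabla\zeta|^2-|A|^2\zeta^2\le\Big(\frac{C}{|\log\kappa|}-2(1-2\kappa)\Big)H^2|\Sigma'|\le-H^2|\Sigma'|$$
for a small universal $\kappa$. This proves (ii). It also shows that $\Sigma\cap B_{\kappa/H}(y)$ is strongly stable for every $y$, whence $|A|\le C(H+1/\delta)$. Finally, it shows that $\{|x|>r_1\}$ is connected if $r_1\le\kappa/H$, since none of its components is strongly stable.

A strongly stable intrinsic ball disjoint from $\partial\Sigma$ has radius at most $C/H$, because $|A|\ge H$. A point at distance much larger than this from $\partial\Sigma$ would give two disjoint balls that are not strongly stable. Hence $|x|\le C/H$.

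{\it Step 3: the limit at scale $1/H$.} We test with coordinate functions, as Reilly \cite{re} did for closed surfaces. Let $\xi$ be the logarithmic cutoff that rises from $0$ at $|x|=2$ to $1$ at $|x|=H^{-1/2}$. By (\ref{ratio}), $\int|\nabla\xi|^2=o(H^2|\Sigma|)$. Choose $c$ so that, with $Y=Hx-c$, the functions $\xi Y_i$ are orthogonal to the first Dirichlet eigenfunction of $L$. That eigenfunction is positive, so $|Y|\le C$. We combine $\sum_iQ(\xi Y_i)\ge0$ with $\int\div(\xi^2Y^\top)=0$ and with $|E_c|^2=|Y|^2-1+2(1+Y\cdot N)$ to get
$$2H^2\int\xi^2|E_c|^2\le\int|Y|^2|\nabla\xi|^2-2H\xi\,\nabla\xi\cdot Y=o(H^2|\Sigma|).$$
At least half of the area lies in $\{|x|\ge\kappa/H\}$, where the rescaled surface $H\Sigma$ has bounded curvature. By Fubini's theorem, this set contains the center of an intrinsic ball of fixed radius in $H\Sigma$ on which $E_c\to0$ in $L^2$.

Take a pointed limit of $H\Sigma$ at these centers. It is a connected surface of mean curvature one in $\R^3\setminus\{0\}$, complete away from the origin. On it $M$ is constant on an open set, hence everywhere by analyticity. It therefore covers $S\setminus\{0\}$ for a unit sphere $S$, and the covering is trivial. Also $0\in S$, since $\Sigma$ has no closed component. By the connectedness in Step 2, {\it all} of $H\Sigma$ converges to $S$, smoothly and with multiplicity one, away from the origin. With (\ref{ratio}) this gives $H^2|\Sigma|\to4\pi$. Now (\ref{area}) follows from (\ref{mono}), and (i) is proved.

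{\it Step 4: intermediate scales.} Let $r_k\to\infty$ with $Hr_k\to0$. The surfaces $\Sigma/r_k$ subconverge smoothly in $\R^3\setminus\{0\}$. The strong stability of $\Sigma\cap B_{\kappa/H}$ and a logarithmic cutoff show that the limit is totally geodesic. By (\ref{area}) it is a single plane of multiplicity one. It meets every sphere about the origin, because $\Sigma$ is connected, and so it passes through the origin.

Given a small $\tau>0$, there are consequently $R\ge2$ and $\kappa_1>0$ such that
$$|x||\Ao|+|s|/|x|\le\tau\qquad\text{on }\{R\le|x|\le\kappa_1/H\}.$$
With Step 3, this gives $|\nabla|x||\ge1/2$ on $\{R\le|x|\le1/H\}$. Fix a point $o$ with $|x(o)|\ge1/H$ and put $q=M(o)$. Starting at any point with $|x|=r\ge R$, follow the gradient of $|x|$ to $\{|x|\ge1/H\}$, and then go to $o$ within that set. This produces a path in $\{|x|\ge\min(r,1/H)\}$ along which
\begin{equation}\label{path}
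\int|x|^{-j}\le Cr^{1-j}\qquad(j=3,4),
\end{equation}
with $C$ independent of $\tau$.

{\it Step 5: decay.} The Hopf differential is holomorphic, so $\Delta\log|\Ao|=2H^2-|\Ao|^2$ away from its isolated zeros. Moreover,
$$\Delta\log|x|=\frac{2Hs}{|x|^2}+\frac{2s^2}{|x|^4}\ge-\frac{H^2}2,\qquad\Delta|E_q|^2=2|\Ao|^2(1-E_q\cdot N).$$
Hence $\log(|x|^4|\Ao|)+|E_q|^2$ is subharmonic where $|E_q|\le1/2$. Let $r_*$ be the infimum of those $r\ge R$ for which $|E_q|\le1/2$ on $\{|x|\ge r\}$. By Step 3, $Hr_*\to0$. The maximum principle gives
$$|x|^4|\Ao|\le2r_*^4\max_{|x|=r_*}|\Ao|\le2\tau r_*^3\qquad\text{on }\{|x|\ge r_*\}.$$
By (\ref{dM}) and (\ref{path}), $|E_q|\le C\tau$ on this set. If $\tau$ is chosen so that $C\tau\le1/4$, then $r_*=R$. This is the first estimate in (iii), and the other two follow from (\ref{dM}) and (\ref{path}). \hfill$\Box$\\

Rotate each surface about the vertical axis so that $q_2=0$. We now set
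$$F=E_q,\qquad D=\min(|E|,|F|),\qquad\eps^2=\int_{\Sigma\cap B_{2R}}\delta^2|\Ao|^2 .$$
Note that $E_2=F_2=M_2$. We have $\eps>0$ because $\Sigma$ is not umbilical, and $\eps\le C$ by Proposition \ref{far}(i). The mean value inequality for $\Delta|\Ao|\ge-|\Ao|^3$ and Proposition \ref{far}(iii) give, for each fixed $t>0$,
\begin{equation}\label{point}
|\Ao|\le C_t\,\eps\,\langle x\rangle^{-4}\qquad\text{on }\{\delta\ge t\}.
\end{equation}

\begin{lemma}\label{height}
We have $\int z^2|\Ao|^2\le CH^2\eps^2$ and $\int\psi_p^2|\Ao|^2\le CH^4\eps^2$.
\end{lemma}
\textbf{Proof:} Both $|w|$ and $|sz-wN_3|$ are at most $C\delta\langle x\rangle$. By (\ref{point}) and quadratic area growth, $\int\delta^2\langle x\rangle^2|\Ao|^2\le C\eps^2$. With $\zeta$ as in Proposition \ref{far}(ii), formula (\ref{conf}) gives
$$Q(\phi)=-\int z\phi|\Ao|^2,\qquad Q(\phi,\zeta)=-\int z\zeta|\Ao|^2=O(H^5\eps^2).$$
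Since $Q(\zeta)\le-1$ and the index is at most one, $Q(\phi)\ge-Q(\phi,\zeta)^2$. Therefore
$$\int z^2|\Ao|^2\le CH\eps\Big(\int z^2|\Ao|^2\Big)^{1/2}+CH^{10}\eps^4,$$
which is the first bound. The second follows from $\psi_p=H^2w-aHz$. \hfill$\Box$\\

We next show that, away from the wire, $M$ is close to one of the two values $p$ and $q$. Fix a smooth cutoff $\gamma=\gamma(\delta)$ that equals $1$ for $\delta\le1/10$ and $0$ for $\delta\ge1/5$.

\begin{prop}\label{wells}
At each point of $\{\delta\ge1/10\}$, at least one of the following holds:
\begin{eqnarray}
&&|E|\le C\eps,\quad|\eta_p|\le CH\eps\quad\text{and}\quad|x|\le2;\label{w1}\\
&&|F|\le C\eps\langle x\rangle^{-3}\quad\text{and}\quad|\eta_q|\le CH\eps\langle x\rangle^{-2}.\label{w2}
\end{eqnarray}
On $\{|x|\ge R\}$, (\ref{w2}) holds.
\end{prop}
\textbf{Proof:} By Proposition \ref{far}(i), $\Sigma$ converges smoothly in $\R^3\setminus\Gamma$ to a properly immersed minimal surface, whose area in $B_r$ is at most $\pi r^2+\pi$. By Lemma \ref{height}, $z|A|=0$ on the limit. Each of its components is therefore a finite cover of a component of $\Pi\setminus\Gamma$, for some plane $\Pi$. The bounded components are copies of the unit disk.

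By the area bound there is exactly one unbounded component, and it has multiplicity one. Let $\Pi$ be its plane and $n$ its normal. The plane $\Pi$ meets $\Gamma$, since otherwise $\Sigma$ would have a closed component. Thus the unbounded component has area at least $\pi r^2-\pi$ in $B_r$, and there are at most two disks. A small loop linking $\Gamma$ has intersection number one with $\Sigma$. This leaves three cases.
\begin{enumerate}
\item[(a)] $n\ne\pm e_3$, and there is one disk, with normal $e_3$.
\item[(b)] $n=-e_3$, and there are either no disks or two disks with opposite normals.
\item[(c)] $n=e_3$, and there are two disks, both with normal $e_3$.
\end{enumerate}
Split $\{\delta\ge1/10\}$ into sheets according to these components, and integrate (\ref{dM}) and (\ref{point}) along paths close to each component. On the unbounded sheet we get (\ref{w2}), by Proposition \ref{far}(iii). For the $j$-th disk we get a vector $c_j$ such that $|E_{c_j}|\le C\eps$ and $|\eta_{c_j}|\le CH\eps$ on its sheet. It remains to compare $c_j$ with $p$ and $q$.

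For $c\in\R^3$, consider the trigonometric polynomial
$$\ell_c(\theta)=\frac{1-|He_r-c|^2}{2H}=c\cdot e_r-\frac{|c|^2-a^2}{2H},$$
and note that $\ell_p=0$. On $\{\delta\le1/5\}$ put $\lambda=\ell_M(\theta)$. Since $|Hx-M|=1$ and $|x-e_r|=\delta$, we have $|\lambda|\le C\delta$. Since $N\cdot dM=0$, we also have $d\lambda\wedge d\theta=(e_r-x)\cdot dM\wedge d\theta$, which is bounded by $C\delta|\Ao|$.

Let $\sigma$ be a fixed smooth function on $\R^3$. Let $G(\theta,t)$ be Lipschitz, with $G(\theta,0)=0$ and $|\partial_tG|\le1$. The form $\gamma\,\sigma(M)G(\theta,\lambda)\,d\theta$ vanishes on $\partial\Sigma$, so Stokes' theorem gives
\begin{equation}\label{match}
\Big|\int\sigma(M)\,G(\theta,\lambda)\,d\gamma\wedge d\theta\Big|\le C\int_{\{\delta\le1/5\}}\delta|\Ao|\le C\eps .
\end{equation}
We take $\sigma$ equal to $1$ near one of the vectors $\pm e_3$ and to $0$ near the other limit normals. On the selected sheets, $(\delta,\theta)$ are coordinates over the support of $d\gamma$. Up to errors $O(\eps)$ and a common sign, a selected disk contributes $\int_0^{2\pi}G(\theta,\ell_{c_j})d\theta$ to (\ref{match}), and the unbounded sheet, if selected, contributes $-\int_0^{2\pi}G(\theta,\ell_q)d\theta$.

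For the disk with normal $e_3$ in (a) or (b), take $G=|t|$ to get $\|\ell_{c_j}\|_\infty\le C\eps$. For the disk with normal $-e_3$ in (b), take $G=t$, $t\cos\theta$ and $t\sin\theta$ to get $\|\ell_{c_j}-\ell_q\|_\infty\le C\eps$. In case (c), take $G=\min(|t|,|t-\ell_q(\theta)|)$ to get
$$\int_0^{2\pi}\min(|\ell_{c_j}|,|\ell_{c_j}-\ell_q|)\,d\theta\le C\eps\qquad(j=1,2).$$
A trigonometric polynomial $\ell$ of degree at most one satisfies $|\ell|\ge\|\ell\|_\infty/C$ outside a set of measure $\pi/2$. So in case (c), one of $\ell_{c_j}$ and $\ell_{c_j}-\ell_q$ is $O(\eps)$.

In all cases we have found $c\in\{p,q\}$ such that $\|\ell_{c_j}-\ell_c\|_\infty\le C\eps$, and such that $c$ and $c_j$ have the same limit $\pm e_3$. The horizontal parts of $c_j$ and $c$ then differ by $O(\eps)$, and $|c_j|^2-|c|^2=O(H\eps)$. Hence $|c_j-c|\le C\eps$, and the proposition follows. \hfill$\Box$\\

A Hardy inequality carries this information up to the wire.

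\begin{lemma}\label{hardy}
For every Lipschitz function $u$ on $\Sigma$,
\begin{equation}\label{har}
\int_{\{\delta\le1/10\}}u^2\le C\int_{\{\delta\le1/5\}}\delta^2|\nabla u|^2+C\int_{\{1/10\le\delta\le1/5\}}u^2 .
\end{equation}
Moreover,
\begin{equation}\label{two}
\int\langle x\rangle D^2\le C\eps^2\qquad\text{and}\qquad\eps^2\le C\int_{\Sigma\cap B_{3R}}M_2^2 .
\end{equation}
\end{lemma}
\textbf{Proof:} The Euclidean Hessian of $\delta^2/2$ has eigenvalues $1$, $1$ and $1-(x_1^2+x_2^2)^{-1/2}$. Hence $\Delta(\delta^2/2)\ge1/2$ on $\{\delta\le1/5\}$. Also $|\nabla(\delta^2/2)|\le\delta$, which vanishes on $\partial\Sigma$. An integration by parts gives $\int(\gamma u)^2\le4\int\delta|\gamma u||\nabla(\gamma u)|$, and (\ref{har}) follows. Since $|\nabla D|\le|\Ao|$, the first bound in (\ref{two}) follows from (\ref{har}) and Proposition \ref{wells}.

For the second, let $\rho$ be a fixed Lipschitz function supported in $B_{3R}$, with $0\le\rho\le\delta$ and with $\rho=\delta$ on $B_{2R}$. Multiply $\Delta M_2=-|\Ao|^2N_2$ by $\rho^2M_2$ and use $|\nabla M_2|^2=\frac12|\Ao|^2(1-N_2^2)$. This gives
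$$\int\rho^2|\Ao|^2\le\int\rho^2|\Ao|^2(N_2^2+2M_2N_2)+C\int\rho|\Ao||M_2| .$$
On the support of $\rho$ we have $N_2=M_2+O(H)$ and $\rho|\Ao|\le C$. The right side is thus at most $C\int_{\Sigma\cap B_{3R}}M_2^2+(\frac12+CH^2)\int\rho^2|\Ao|^2$, and we absorb the last term. \hfill$\Box$

\section{Spherical caps for small mean curvature}\label{sec4}

We can now prove the result announced in the introduction.

\begin{thm}\label{main}
There is $H_0>0$ such that every $H$-surface spanning $\Gamma$ with $|H|\le H_0$ and index at most one is an embedded flat disk or spherical cap. In particular, Conjecture \ref{conj1} holds for a circle of radius $r$ whenever $|H|r\le H_0$.
\end{thm}
\textbf{Proof:} It suffices to show that the surface is umbilical. Indeed, $x$ is then a local diffeomorphism into a round sphere or a compactified plane. Glue to $\partial\Sigma$ the side of $\Gamma$ opposite to the image of a collar. This gives a covering of the sphere, which must be a diffeomorphism.

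If $H=0$, then $z$ is harmonic and so vanishes. Otherwise we choose $N$ so that $H>0$. If the theorem fails, there is thus a sequence as in Section \ref{sec3}. We will prove that
\begin{equation}\label{goal}
\int_{\Sigma\cap B_{3R}}M_2^2\le CH^{1/4}\eps^2 ,
\end{equation}
which contradicts (\ref{two}), since $\eps>0$. Put
$$b=q-p=E-F,\qquad\eta=|q|^2-|p|^2=\eta_p-\eta_q,\qquad U(V)=|V|^2N_3-(V\cdot N)V_3 .$$
At a point with $|x|=R$ we have $|M|^2=1+O(H)$ and $\eta_q=O(H)$. Hence $|\eta|\le CH$ and $|b|\le3$. We distinguish two cases.

\medskip\noindent{\it Case 1: $|\eta|\le H^{1/4}|b|$.} Let $v=b/|b|$, so that $v_2=0$. Let $\chi$ be a smooth cutoff function of $|F|/|b|$ that equals $1$ where $|F|\le|b|/4$ and $0$ where $|F|\ge|b|/2$. If $b=0$, take $v=e_1$ and $\chi=0$. We record that
\begin{itemize}
\item where $\chi>0$, we have $|F|=D$ and $|E|\ge|b|/2$;
\item where $\chi<1$, we have $|b|\le4|F|$ and $|E|\le5D$;
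\item everywhere, $|b||\nabla\chi|\le C|\Ao|$.
\end{itemize}
From $2ab_3=\eta-|b|^2$ and $2\,b\cdot q=\eta+|b|^2$ we get
\begin{equation}\label{v}
v_3=-\tfrac12|b|+O(H^{1/4}),\qquad v\cdot q=\tfrac12|b|+O(H^{1/4}).
\end{equation}

Consider the quadratic expression
$$J(V)=-(V\cdot N)V_3+v_3\;v\cdot\big(2(V\cdot N)V-|V|^2N\big).$$
By (\ref{id1}), $\int J(E)=-v_1^2B$. Substituting $F=E-b$ and using (\ref{forms}), we find
$$\big(J(F)-J(E)\big)dA=\big(E_3\,b\cdot N-b_3\,E\cdot N\big)dA=d(z\;b\cdot\omega_p).$$
Since $b\cdot\omega_p=b\cdot\omega_q$, this one-form has norm at most $|z||b|D$. Both $z$ and $\psi_p$ vanish on $\partial\Sigma$. Stokes' theorem, (\ref{forms}), Lemma \ref{height} and (\ref{two}) therefore give
\begin{eqnarray*}
\Big|\int\chi\,\big(J(F)-J(E)\big)\Big|&\le&C\int|z||\Ao|D\ \le\ CH\eps^2,\\
|b|^2\,\Big|\int(1-\chi)U(E)\Big|&\le&\frac CH\int|\psi_p||\Ao|D\ \le\ CH\eps^2 .
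\end{eqnarray*}
Altogether,
\begin{equation}\label{key}
\int\Big[(1-\chi)\Big(J(E)+\frac{|b|^2}2U(E)\Big)+\chi J(F)\Big]+v_1^2B\le CH\eps^2 .
\end{equation}

We claim that the integrand is nonnegative up to a small error. Let $P=(1-\chi)\eta_p+\chi\eta_q=\eta_p-\chi\eta$. By (\ref{dM}), $|\nabla P|\le CH^{1/4}|\Ao|$ on $\{\delta\le1/5\}$. Moreover $\chi|\eta|\le2H^{1/4}|E|$ and $(1-\chi)|\eta|\le4H^{1/4}|F|$. Proposition \ref{wells} then gives $|P|\le CH^{1/4}\eps\langle x\rangle^{-2}$ on $\{\delta\ge1/10\}$, and (\ref{har}) yields $\int P^2\le CH^{1/2}\eps^2$. Hence
$$\mathcal E:=(H^{1/4}+H|x|)D^2+|P|D\qquad\text{satisfies}\qquad\int\mathcal E\le CH^{1/4}\eps^2 .$$
Let $c=p$ at a point where $\chi<1$, or $c=q$ at a point where $\chi>0$. In either event $|E_c|\le5D$ and $|\eta_c|\le|P|+CH^{1/4}D$. By (\ref{psi}) and $N=E_c+c-Hx$,
\begin{equation}\label{flat}
E_c\cdot N=\tfrac12|E_c|^2+O(|\eta_c|+H|x|D),\qquad 2(E_c\cdot N)E_c-|E_c|^2N=-|E_c|^2c+O(\mathcal E).
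\end{equation}
We also have the exact relation $2aE_3=\eta_p-|E|^2$.

Where $\chi<1$, these formulas give $J(E)=E_3^2-v_3^2|E|^2+O(\mathcal E)$ and $U(E)=|E|^2-E_3^2+O(\mathcal E)$. By (\ref{v}),
$$J(E)+\frac{|b|^2}2U(E)=v_1^2E_3^2+v_3^2(E_1^2+E_2^2)+O(\mathcal E)\ge\frac{|b|^2}4M_2^2-C\mathcal E .$$
Where $\chi>0$, (\ref{flat}) and (\ref{v}) give
$$J(F)=-\tfrac12|F|^2(F_3+b_3)+O(\mathcal E)=\tfrac14|E|^2|F|^2+O(\mathcal E)\ge\frac{|b|^2}{16}M_2^2-C\mathcal E .$$
Here we used $F_3+b_3=E_3$ and $\eta_p=\eta_q+O(H)$. Thus (\ref{key}) becomes
\begin{equation}\label{first}
\frac{|b|^2}{16}\int M_2^2+v_1^2B\le CH^{1/4}\eps^2 .
\end{equation}

On the other hand, $N=E+p-Hx$ and $v\cdot(E\times x)=v\cdot(F\times x)$, so that $v\cdot(E\times N)=av_1M_2+O(H|x|D)$. By (\ref{id2}) and (\ref{two}),
\begin{equation}\label{second}
a|v_1|\int M_2^2\le\frac B2+CH\eps^2 .
\end{equation}
Multiply (\ref{second}) by $2v_1^2$ and add (\ref{first}) to obtain
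$$\Big(\frac{|b|^2}{16}+2a|v_1|^3\Big)\int M_2^2\le CH^{1/4}\eps^2 .$$
By (\ref{v}), $v_1^2+|b|^2/4\to1$. The coefficient is therefore bounded below, and (\ref{goal}) follows.

\medskip\noindent{\it Case 2: $|\eta|>H^{1/4}|b|$.} Now $|b|\le CH^{3/4}$. For $c\in\{p,q\}$, substituting $N=E_c+c-Hx$ gives
\begin{equation}\label{U}
U(E_c)=|E_c|^2(c_3-Hz)-(E_c)_3\,E_c\cdot(c-Hx)\ge M_2^2-CH^{3/4}\langle x\rangle|E_c|^2 .
\end{equation}
On $\partial\Sigma$ we have $\psi_q=\eta/2-Hb\cdot e_r$ and $(\omega_q)_3=(H-\sin\alpha-b\cdot e_r)\,d\theta$. Hence (\ref{forms}) and (\ref{flux}) yield $\int U(F)=\pi b_1^2$. Also $\int\langle x\rangle|F|^2\le C(\eps^2+|b|^2)$, by (\ref{w2}) outside $B_R$ and by $|F|\le D+|b|$ inside. Combining these facts with (\ref{U}) and (\ref{two}), we find that $\eps\le C|b|$.

Let $\Sigma'=\Sigma\cap B_{3R}$. By (\ref{psi}) and (\ref{w2}),
$$\psi_q-\psi_p=\frac\eta2-Hb\cdot x=\Big(\frac12+o(1)\Big)\eta\quad\text{on }\Sigma',\qquad|\psi_q|\le CH\eps=o(|\eta|)\quad\text{on }\{|x|=3R\}.$$
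In particular, $\Sigma'$ is covered by the two sets
$$S_p=\Sigma'\cap\{|\psi_p|<|\eta|/3\},\qquad S_q=\{|\psi_q|<|\eta|/3\}.$$
Let $T$ denote truncation at the levels $\pm|\eta|/3$. The function $T(\psi_q)$ is constant on $\partial\Sigma$. The function $T(\psi_p)$ is constant on $\partial\Sigma$ and on $\{|x|=3R\}$. Both curves bound in $\Sigma$, so the closed forms $\omega_p$ and $\omega_q$ have zero integral over them. Apply Stokes' theorem to $T(\psi_p)\omega_p$ on $\Sigma'$ and to $T(\psi_q)\omega_q$ on $\Sigma$. By (\ref{forms}),
\begin{equation}\label{slabs}
\int_{S_p}U(E)=\int_{S_q}U(F)=0 .
\end{equation}
On $S_p$ we have $|\psi_q|\ge|\eta|/7$. Since $|\psi_q|\le C|F|$ by (\ref{psi}), this gives $|b|\le CH^{-1/4}|F|$, and so $|E|\le CH^{-1/4}D$. In the same way, $|F|\le CH^{-1/4}D$ on $S_q\cap\Sigma'$, while (\ref{w2}) holds outside $\Sigma'$. Now (\ref{U}), (\ref{slabs}) and (\ref{two}) give
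$$\int_{S_p}M_2^2+\int_{S_q}M_2^2\le CH^{3/4}H^{-1/2}\eps^2 .$$
This proves (\ref{goal}) in the second case as well, and completes the proof. \hfill$\Box$

\begin{rem}\rm
The constant $H_0$ comes from a compactness argument, and we have no numerical value for it. The identities of Section \ref{sec2} hold for all $0<H<1$. Smallness is used to show that $M$ stays near only two values, and then to absorb the error terms. We do not know how to do either for $H_0<|H|<1$.
\end{rem}

\end{document}
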